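\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Schur $Q$-polynomials and partial fractions]
{Schur $Q$-polynomials, partial fractions\\ and Christoffel--Darboux kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren expressed the value of a Schur $Q$-polynomial on a finite geometric progression as a determinant of continuous $q$-ultraspherical polynomials, thereby identifying it with a multivariable Christoffel--Darboux kernel. We give a short proof that uses only a partial fraction expansion and linear algebra. The same argument yields his multiple basic hypergeometric formula for this value.
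\end{abstract}

\maketitle

\section{Introduction}

Schur \cite{s} introduced the polynomials $Q_\lambda$ to describe the spin characters of symmetric groups. They are also generating functions for marked shifted tableaux \cite[\S III.8]{m}, so that $Q_\lambda(1,q,\dots,q^n)$ is a $q$-count of such tableaux with bounded entries.

For ordinary Schur polynomials, the corresponding quantity is a product. For $Q_\lambda$ this fails in general, but Rosengren \cite{r} found a substitute. If $\lambda$ has length $m$, then
\begin{equation}\label{pq}
Q_\lambda(1,q,\dots,q^n)=2^mP_n(q^{\lambda_1},\dots,q^{\lambda_m})
\end{equation}
for an antisymmetric polynomial $P_n$, see \eqref{pd}. The central result of \cite{r}, Theorem 5.4, relates $P_n$ to multivariable Christoffel--Darboux kernels. It amounts to the identity
\begin{equation}\label{main}
\prod_{1\le i<j\le m}(1-x_ix_j)\,P_n(x_1,\dots,x_m)
=C\det_{1\le i,j\le m}\big(x_i^{j-1}P_{n+m+1-2j}(x_i)\big),
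\end{equation}
with an explicit constant $C$. Two proofs are given there.
\begin{itemize}
\item The first settles the case $m=2$ by rearranging a double series. The minor summation formula and Schur's pfaffian evaluation then express $P_n$, for even $m$, as a pfaffian. This is converted to a determinant by an identity proved in the companion paper \cite{r0}, and odd $m$ is reached by a limit.
\item The second combines Nimmo's formula \cite{n}, which again rests on Schur's pfaffian, with the explicit $q$-ultraspherical weight, its Fourier coefficients and the Christoffel--Heine multiple integral. It has two cases, according to the parity of $n-m$.
\end{itemize}

Our purpose is to prove \eqref{main} without any of these tools, and for all parities at once. The key is Lemma \ref{key}, which characterizes $P_n$, up to a constant, by an orthogonality relation in one of its variables. The relevant pairing is
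$$\langle x^k,x^l\rangle=\frac{q^k-q^l}{q^k+q^l},$$
and the lemma comes from the partial fraction expansion of $\prod_l(t-q^l)/(t+q^l)$. As the pairing depends only on $k-l$, a three-line computation shows that the determinant, divided by $\prod_{i<j}(1-x_ix_j)$, satisfies the same relation.

The lemma uses nothing special about the numbers $q^k$ or the basis $x^k$. A second choice of numbers and basis gives the multiple hypergeometric formula \cite[Theorem 6.1]{r}, which is regular at $q=1$ and hence counts tableaux. The original derivation of that formula requires further pfaffian identities and a very-well-poised ${}_6\phi_5$ summation. These are also avoided here.

Both theorems below are thus due to Rosengren, and several ingredients of our proofs have precedents. Dividing a determinant by its evident factors and checking orthogonality is the classical proof of Christoffel's formula \cite[Theorem 2.5]{sz}. The partial fraction expansion is the standard one for one-row polynomials \cite[\S III.2]{m}. The Gram matrix of our pairing is the matrix in Schur's pfaffian; it appears in Nimmo's formula and in Okada's generalization of it \cite{o}, and its entries are treated as moments in the Appendix of \cite{r}. Similar orthogonality relations define skew-orthogonal and partial-skew-orthogonal polynomials, whose Christoffel transformations are studied by pfaffian methods in \cite{ly}. That the two factors $1-x_ix_j$ and $u_i+u_j$ used below lead to the same determinant was observed, in pfaffian form, in \cite{r0}. What we believe to be new is the characterization in Lemma \ref{key} and its use in place of pfaffians.

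As explained in \cite{r}, the limit $n\to\infty$ of \eqref{main} is equivalent to an identity of Kawanaka \cite{k}. For this limit there is a pfaffian proof by Ishikawa and Wakayama \cite{iw} and a bijective approach by Wan and Wang \cite{ww}. Related identities for Macdonald polynomials have been obtained from Koornwinder polynomials and elliptic integrals \cite{rw,ra}. For finite $n$, we are not aware of an earlier proof more elementary than the two described above.

Notation is fixed in Section \ref{ps}. We prove the characterization in Section \ref{os}, the determinantal identity in Section \ref{ds} and the hypergeometric identity in Section \ref{hs}. No result from the literature is needed in the proofs.

\section{Preliminaries}\label{ps}

Throughout, $1\le m\le n+1$, and $q$ is a non-zero complex number that is not a root of unity. Our identities are rational in $q^{1/2}$, so they extend to all $q$ for which they make sense. As in \cite{gr}, we write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$ and $(a_1,\dots,a_r;q)_k=\prod_i(a_i;q)_k$. We also put
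$$b_k=\frac{(-q;q)_k}{(q;q)_k}.$$

\subsection{Schur $Q$-polynomials}

Let $y_0,y_1,\dots$ be non-zero numbers with $y_k\ne\pm y_l$ for $k\neq l$. When $K=(k_1,\dots,k_m)$ is a sequence of distinct elements of $\{0,\dots,n\}$, let
\begin{equation}\label{wa}
W(K)=\prod_{i=1}^m\ \prod_{l\notin\{k_1,\dots,k_i\}}\frac{y_{k_i}+y_l}{y_{k_i}-y_l},
\end{equation}
and let $W(\emptyset)=1$. Complements are always taken in $\{0,\dots,n\}$. Equivalently,
\begin{equation}\label{wb}
W(K)=\prod_{1\le i<j\le m}\frac{y_{k_j}-y_{k_i}}{y_{k_j}+y_{k_i}}\prod_{i=1}^m w_n(k_i),
\qquad w_n(k)=\prod_{\substack{0\le l\le n\\ l\ne k}}\frac{y_k+y_l}{y_k-y_l},
\end{equation}
which shows that $W$ is antisymmetric. For a partition $\lambda$ of length $m$, the definition of $Q_\lambda$ reads
$$Q_\lambda(y_0,\dots,y_n)=2^m\sum_KW(K)\,y_{k_1}^{\lambda_1}\dotsm y_{k_m}^{\lambda_m}.$$
Hence \eqref{pq} holds with
\begin{equation}\label{pd}
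P_n(x_1,\dots,x_m)=\sum_KW(K)\,x_1^{k_1}\dotsm x_m^{k_m},\qquad y_k=q^k.
\end{equation}
These are the polynomials $P_n$ of \cite{r}. In this case $w_n(k)=(-1)^kb_kb_{n-k}$, so that
\begin{equation}\label{p1}
P_n(x)=\sum_{k=0}^nb_kb_{n-k}(-x)^k=(-x)^nP_n(1/x).
\end{equation}

\subsection{Christoffel--Darboux kernels}

The following notation is needed only to state Theorem \ref{dt} in its original form. The monic continuous $q$-ultraspherical polynomials with parameter $-q$ are defined by
\begin{equation}\label{cd}
c_k(\sigma+\sigma^{-1})=\frac1{b_k}\sum_{j=0}^kb_jb_{k-j}\,\sigma^{2j-k}=\frac{P_k(-\sigma^2)}{b_k\,\sigma^{k}}.
\end{equation}
In \cite{r}, their norms are normalized as $\|c_k\|^2=1/(b_kb_{k+1})$, and one sets
$$\tilde{\mathbb P}_{d^m}(\xi_1,\dots,\xi_m)=\frac{\det_{1\le i,j\le m}(c_{d+2j-2}(\xi_i))}{\prod_{1\le i<j\le m}(\xi_j^2-\xi_i^2)},\qquad
\tilde K_r^n=\frac{\tilde{\mathbb P}_{(n+1-2r)^{2r}}}{\prod_{i=1}^r\|c_{n+1-2i}\|^2}.$$
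The function $\tilde K_r^n$ is the multivariable Christoffel--Darboux kernel.

\section{Relation to skew-orthogonality}\label{os}

We return to general $y_k$. Fix a number $c$ and numbers $a_1,a_2,\dots$ different from $c$, and put
$$\psi_k(z)=\prod_{l=1}^k\frac{z-a_l}{c-a_l},\qquad
S_n(z_1,\dots,z_m)=\sum_KW(K)\,\psi_{k_1}(z_1)\dotsm\psi_{k_m}(z_m).$$
For Section \ref{ds} it suffices to think of $y_k=q^k$, $c=1$ and $a_l=0$, when $\psi_k(z)=z^k$ and $S_n=P_n$.

Let $\ell_k\neq0$ be the coefficient of $z^k$ in the one-variable polynomial $S_k(z)$. In lexicographic order, the leading term of $S_n(z_1,\dots,z_m)$ comes from $K=(n,n-1,\dots,n+1-m)$. By \eqref{wa}, it equals
\begin{equation}\label{lt}
\prod_{i=1}^m\ell_{n+1-i}\,z_i^{n+1-i}.
\end{equation}

Define a skew-symmetric bilinear form on polynomials in $z$ by
$$\langle\psi_k,\psi_l\rangle=\frac{y_k-y_l}{y_k+y_l}.$$
Any other variables are treated as scalars. Note that the form does not depend on $n$.

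\begin{lemma}\label{key}
Let $F(z_1,\dots,z_m)$ be an antisymmetric polynomial of degree at most $n$ in each variable. Then $F$ is a constant multiple of $S_n$ if and only if
\begin{equation}\label{orth}
\Big\langle F(z_1,\dots,z_{m-1},z),\ h(z)\prod_{i=1}^{m-1}(z-z_i)\Big\rangle=0
\end{equation}
for all polynomials $h$ with $\deg h\le n+1-m$ and $h(c)=0$. In particular, for $m=1$,
\begin{equation}\label{orth1}
\langle S_n,h\rangle=0\qquad\text{if }\deg h\le n\text{ and }h(c)=0.
\end{equation}
\end{lemma}

\begin{proof}
We first verify \eqref{orth} for $F=S_n$. For $K=(k_1,\dots,k_{m-1})$, let $D(K)=\det_{1\le i,j\le m-1}(\psi_{k_j}(z_i))$. Since $W$ is antisymmetric,
$$f(z):=S_n(z_1,\dots,z_{m-1},z)=\sum_{|K|=m-1}D(K)\sum_{k\notin K}W(K,k)\,\psi_k(z).$$
Here $K$ runs over subsets of $\{0,\dots,n\}$, each listed in any one order. We have the partial fraction expansion
$$\sum_{k\notin K}W(K,k)\,\frac{y_k-t}{y_k+t}=\gamma_K-W(K)\prod_{l\notin K}\frac{t-y_l}{t+y_l},$$
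with $\gamma_K$ independent of $t$. Indeed, both sides are bounded at infinity, and their only poles are simple poles at $t=-y_k$, $k\notin K$, with residue $2y_kW(K,k)$. Putting $t=y_r$, where $0\le r\le n$, gives
$$\langle f,\psi_r\rangle=\Gamma-\sum_{|K|=m-1}D(K)\,W(K)\prod_{l\notin K}\frac{y_r-y_l}{y_r+y_l},$$
with $\Gamma$ independent of $r$. The product vanishes unless $r\in K$. In that case we list $K$ as $(L,r)$, and the product cancels the last factor of $W(L,r)$ in \eqref{wa}. Thus,
$$\langle f,\psi_r\rangle=\Gamma-\sum_{|L|=m-2}W(L)\,D(L,r),$$
where the sum is empty if $m=1$. We have dropped the condition $r\notin L$, since $D(L,r)=0$ when it fails. As $\psi_r(c)=1$, linearity now gives, for every $g$ of degree at most $n$,
$$\langle f,g\rangle=\Gamma g(c)-\sum_{|L|=m-2}W(L)\det_{1\le i\le m-1}\big(\psi_{l_1}(z_i),\dots,\psi_{l_{m-2}}(z_i),g(z_i)\big).$$
This is zero if $g$ vanishes at $c,z_1,\dots,z_{m-1}$, which proves \eqref{orth}.

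For the converse, let $d=n+1-m$. By antisymmetry, $F(z_1,\dots,z_{m-1},z)$ has the form $f(z)=p(z)\prod_{i<m}(z-z_i)$ with $\deg p\le d$. So \eqref{orth} is a homogeneous system of $d$ linear equations for the $d+1$ coefficients of $p$, whose matrix is polynomial in $z_1,\dots,z_{m-1}$. We claim that it has rank $d$ over $\mathbb C(z_1,\dots,z_{m-1})$.

It is enough to check this at the point $z_i=a_i$. There, the unknown is $f=\sum_{k=m-1}^nf_k\psi_k$, and the equations say that $\langle f,\psi_r-\psi_{m-1}\rangle=0$ for $m\le r\le n$. In other words,
$$R(t)=\sum_{k=m-1}^nf_k\,\frac{y_k-t}{y_k+t}$$
takes the same value at the $d+1$ points $y_{m-1},\dots,y_n$. If $f_n=0$, then $R$ is a rational function of degree at most $d$, so it must be constant. Its residues $2y_kf_k$ then vanish, and $f=0$. The solution space therefore has dimension at most one, which proves the claim.

It follows that $F/S_n$ does not depend on $z_m$. Being symmetric, it is constant.
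\end{proof}

\section{A determinantal identity}\label{ds}

We can now prove \cite[Theorem 5.4]{r}, together with its equivalent form \cite[Corollary 5.8]{r}.

\begin{theorem}\label{dt}
With $C=\prod_{j=1}^m b_{n+1-j}/b_{n+m+1-2j}$, one has
\begin{equation}\label{dte}
\prod_{1\le i<j\le m}(1-x_ix_j)\,P_n(x_1,\dots,x_m)
=C\det_{1\le i,j\le m}\big(x_i^{j-1}P_{n+m+1-2j}(x_i)\big).
\end{equation}
Equivalently, if $\sigma_i^2=-x_i$ and $\xi_i=\sigma_i+\sigma_i^{-1}$, then
\begin{equation}\label{pk}
P_n(x_1,\dots,x_m)=\prod_{i=1}^mb_{n+1-i}\,\sigma_i^{n+1-m}\prod_{1\le i<j\le m}(x_j-x_i)\ \tilde{\mathbb P}_{(n+1-m)^m}(\xi).
\end{equation}
For $m=2r$, this can be written
\begin{equation}\label{pke}
P_n(x_1,\dots,x_{2r})=\prod_{i=1}^{2r}\sigma_i^{n+1-2r}\prod_{1\le i<j\le 2r}(x_j-x_i)\ \tilde K_r^n(\xi).
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma \ref{key} with $y_k=q^k$, $\psi_k(x)=x^k$ and $c=1$. The polynomial $\phi_j(x)=x^{j-1}P_{n+m+1-2j}(x)$ has degree $n+m-j$, and \eqref{p1} gives
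$$\phi_j(x)=(-x)^{n+m-1}\phi_j(1/x).$$
So two rows of $\det(\phi_j(x_i))$ are proportional when the corresponding variables have product $1$. Consequently,
$$F=\frac{\det_{1\le i,j\le m}(\phi_j(x_i))}{\prod_{1\le i<j\le m}(1-x_ix_j)}$$
is an antisymmetric polynomial of degree at most $n$ in each variable.

Let $f(x)=F(x_1,\dots,x_{m-1},x)$. Expansion along the last row shows that $f\prod_{i<m}(1-x_ix)=\sum_jA_j\phi_j$, with $A_j$ independent of $x$. Since $\langle x^k,x^l\rangle$ depends only on $k-l$, all polynomials $p$ and $g$ satisfy $\langle xp,xg\rangle=\langle p,g\rangle$, and hence $\langle p,(x-a)g\rangle=\langle(1-ax)p,xg\rangle$. For $h$ as in Lemma \ref{key}, we obtain
\begin{align*}
\Big\langle f,\ h\prod_{i<m}(x-x_i)\Big\rangle
&=\Big\langle f\prod_{i<m}(1-x_ix),\ x^{m-1}h\Big\rangle\\
&=\sum_{j=1}^mA_j\big\langle P_{n+m+1-2j},\,x^{m-j}h\big\rangle.
\end{align*}
Each term is zero by \eqref{orth1}, because $x^{m-j}h$ vanishes at $1$ and has degree at most $n+1-j\le n+m+1-2j$. Thus $F$ is a constant multiple of $P_n$.

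The degrees of the $\phi_j$ decrease strictly, so the leading term of the determinant comes from the diagonal. The leading coefficient of $F$ is therefore $(-1)^{\binom m2}\prod_j\ell_{n+m+1-2j}$, where $\ell_k=(-1)^kb_k$. Comparison with \eqref{lt} gives $P_n=CF$, which is \eqref{dte}.

The remaining statements are a change of notation. By \eqref{cd},
$$\phi_j(x_i)=(-1)^{j-1}b_{n+m+1-2j}\,\sigma_i^{n+m-1}c_{n+m+1-2j}(\xi_i).$$
Reversing the columns of the determinant removes the signs, and the identity
$$(x_j-x_i)(1-x_ix_j)=\sigma_i^2\sigma_j^2(\xi_j^2-\xi_i^2)$$
then turns \eqref{dte} into \eqref{pk}. Finally, $\prod_{i=1}^{2r}b_{n+1-i}=\prod_{i=1}^r\|c_{n+1-2i}\|^{-2}$ gives \eqref{pke}.
\end{proof}

\begin{remark}
The two-row formula \cite[Lemma 5.1]{r}, from which Rosengren's first proof starts, is the case $m=2$ of \eqref{dte}. The Schlosser-type sums of \cite[\S 7]{r} are obtained there by inserting classical one-variable expansions into \eqref{dte} and evaluating a determinant. We have nothing to add to that step.
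\end{remark}

\section{A multiple hypergeometric identity}\label{hs}

A second application of Lemma \ref{key} gives \cite[Theorem 6.1]{r}.

\begin{theorem}\label{ht}
If $s_i^2=x_i$ for $1\le i\le m$, then
\begin{multline}\label{hte}
P_n(x_1,\dots,x_m)=q^{\frac14m(m-1-2n)}\left(\frac{1-q^{n+1}}{1-q}\right)^m\prod_{i=1}^ms_i^n\prod_{1\le i<j\le m}\frac{s_i+s_j}{1+s_is_j}\\
\times\sum_{k_1,\dots,k_m=0}^n\ \prod_{1\le i<j\le m}\frac{q^{k_j}-q^{k_i}}{1-q^{k_i+k_j+1}}
\prod_{i=1}^m\frac{(q^{-n},q^{n+2},q^{1/2}/s_i,-q^{1/2}s_i;q)_{k_i}}{(q,q,q^{3/2},-q^{3/2};q)_{k_i}}\,q^{k_i}.
\end{multline}
\end{theorem}

\begin{proof}
Write $[a]=q^{a/2}-q^{-a/2}$ and $[k]!=[1][2]\dotsm[k]$. The bracket identities used below all follow from $[a][b]=e_{a+b}-e_{a-b}$, where $e_a=q^{a/2}+q^{-a/2}$. Let $T_n$ denote the polynomial $S_n$ for the choice
$$y_k=\frac{1+q^{k+1/2}}{1-q^{k+1/2}},\qquad c=0,\qquad \psi_k(u)=\prod_{l=1}^k\left(1-\frac u{[2l-1]}\right).$$
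Then $u\psi_k=[2k+1](\psi_k-\psi_{k+1})$, and
$$\langle\psi_k,\psi_l\rangle=\frac{q^{1/2}(q^k-q^l)}{1-q^{k+l+1}}=\frac{[l-k]}{[k+l+1]},\qquad
w_n(k)=\frac{(-1)^k\,[n+k+1]!}{[2k+1]\,[k]!^2\,[n-k]!}.$$
Since $\psi_k(s-s^{-1})=(q^{1/2}/s,-q^{1/2}s;q)_k/(q;q^2)_k$, we have
$$w_n(k)\,\psi_k(s-s^{-1})=q^{-n/2}\,\frac{1-q^{n+1}}{1-q}\,\frac{(q^{-n},q^{n+2},q^{1/2}/s,-q^{1/2}s;q)_k}{(q,q,q^{3/2},-q^{3/2};q)_k}\,q^k.$$
In view of \eqref{wb}, the assertion \eqref{hte} is thus
\begin{equation}\label{pt}
P_n(x_1,\dots,x_m)=\prod_{i=1}^ms_i^n\prod_{1\le i<j\le m}\frac{s_i+s_j}{1+s_is_j}\ T_n(u_1,\dots,u_m),
\end{equation}
where $u_i=s_i-s_i^{-1}$.

We begin with the case $m=1$, that is,
\begin{equation}\label{pt1}
P_n(s^2)=s^n\,T_n(s-s^{-1}).
\end{equation}
This is a classical ${}_4\phi_3$ expression for $q$-ultraspherical polynomials \cite[\S 7.5]{gr}, but we include a proof. Let $t_k=(1-q^k)/(1+q^k)$ and $P_{-1}=T_{-1}=0$. As $P_0=T_0=1$, it suffices to show that, for $n\geq 0$,
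$$(1-x)P_n=t_{n+1}(P_{n+1}-xP_{n-1}),\qquad -uT_n=t_{n+1}(T_{n+1}-T_{n-1}).$$
In the first relation, take the coefficient of $(-x)^k$ and divide by $b_kb_l$, where $k+l=n+1$. What remains is the elementary identity $t_k+t_l=t_{k+l}(1+t_kt_l)$. For the second, let $0\le k\le n+1$ and $M=(-1)^k[n+k]!/([k]!^2\,[n+1-k]!)$. The coefficients of $\psi_k$ in $uT_n$ and in $T_{n+1}-T_{n-1}$ are, respectively,
\begin{gather*}
M\big([n+1+k][n+1-k]+[k]^2\big)=M\,[n+1]^2,\\
M\,\frac{[n+k+2][n+k+1]-[n+1-k][n-k]}{[2k+1]}=M\,[2n+2].
\end{gather*}
Their ratio is $-t_{n+1}$, which proves \eqref{pt1}. It follows from \eqref{pt1} that $T_k(-u)=(-1)^kT_k(u)$, and that $T_k$ has leading coefficient $(-1)^kb_k$.

For general $m$, we argue as for Theorem \ref{dt}. The quantity
$$\langle u\psi_k,\psi_l\rangle=[2k+1]\left(\frac{[l-k]}{[k+l+1]}-\frac{[l-k-1]}{[k+l+2]}\right)
=\frac{[1][2k+1][2l+1]}{[k+l+1][k+l+2]}$$
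is symmetric in $k$ and $l$. Hence $\langle up,g\rangle=-\langle p,ug\rangle$ for all polynomials $p$ and $g$. Since the polynomials $T_{n+m+1-2j}$ have the same parity,
$$G=\frac{\det_{1\le i,j\le m}(T_{n+m+1-2j}(u_i))}{\prod_{1\le i<j\le m}(-u_i-u_j)}$$
is an antisymmetric polynomial of degree at most $n$ in each variable. Let $f(u)=G(u_1,\dots,u_{m-1},u)$, and let $h$ be as in Lemma \ref{key}. Expanding along the last row, we get, with $B_j$ independent of $u$,
$$\Big\langle f,\ h\prod_{i<m}(u-u_i)\Big\rangle=\Big\langle f\prod_{i<m}(-u-u_i),\ h\Big\rangle
=\sum_{j=1}^mB_j\langle T_{n+m+1-2j},h\rangle.$$
This vanishes by \eqref{orth1}, so $G$ is a constant multiple of $T_n$. The leading coefficients are the same as in the proof of Theorem \ref{dt}, whence $T_n=CG$.

On the other hand, substituting \eqref{pt1} into \eqref{dte} gives
$$\prod_{i<j}(1-s_i^2s_j^2)\,P_n(x_1,\dots,x_m)=\prod_{i=1}^ms_i^{n+m-1}\prod_{i<j}(-u_i-u_j)\ CG.$$
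As $-u_i-u_j=(s_i+s_j)(1-s_is_j)/(s_is_j)$, this is \eqref{pt}.
\end{proof}

With $s_i=q^{\lambda_i/2}$, we may let $q\to1$ termwise in \eqref{hte}. This recovers the enumeration of marked shifted tableaux in \cite[Corollary 6.2]{r}, where $(a)_k=a(a+1)\dotsm(a+k-1)$.

\begin{corollary}
If the partition $\lambda$ has length $m$, then $Q_\lambda(1^{n+1})$ equals
$$(2n+2)^m\sum_{k_1,\dots,k_m=0}^n\ \prod_{1\le i<j\le m}\frac{k_i-k_j}{k_i+k_j+1}
\prod_{i=1}^m\frac{(-n)_{k_i}(n+2)_{k_i}\big((1-\lambda_i)/2\big)_{k_i}}{k_i!^2\,(3/2)_{k_i}}.$$
\end{corollary}

\end{document}
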